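\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{Propo}[Theo]{Proposition}
\newtheorem{definition}[Theo]{Definition}

\begin{document}

\begin{center}
\Large{Rigidity, Uniqueness and Cross Diffusion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We study a class of systems of two reaction-cross diffusion equations, in any space dimension. We prove that every bounded nonnegative distributional solution is smooth, and that it is determined by its initial datum when this datum is continuous. No gradient bound, entropy inequality or smallness is assumed. The class contains the Shigesada--Kawasaki--Teramoto system with arbitrary positive diffusion and cross diffusion coefficients, with or without self diffusion. For that system, uniqueness also holds against unbounded solutions.
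\end{abstract}

\section{Introduction}

Consider two competing species with densities $u_1,u_2\ge0$, living in a smooth ($\Cc^\infty$) bounded open set $\Omega\subset\R^N$, $N\ge 1$. We write $U=(u_1,u_2)$. Individuals of species $i$ diffuse at a rate $\mu_i(U)$ which increases with crowding. This gives the system
\begin{equation}\label{sys}
\partial_t u_i-\Delta\big[u_i\,\mu_i(U)\big]=R_i(U),\qquad i=1,2,
\end{equation}
on $\Omega_T:=\,]0,T[\times\Omega$, together with
\begin{equation}\label{bc}
\nabla u_i\cdot n=0\ \text{ on }\ ]0,T[\times\partial\Omega,\qquad U(0,\cdot)=U^{in}.
\end{equation}
The basic example is the SKT system of Shigesada, Kawasaki and Teramoto \cite{SKT}:
\begin{equation}\label{skt}
\mu_i(U)=d_i+a_{i1}u_1+a_{i2}u_2,\qquad R_i(U)=u_i\,(r_i-s_{i1}u_1-s_{i2}u_2),
\end{equation}
with $d_1,d_2,a_{12},a_{21}>0$ and $a_{ii},r_i,s_{ij}\ge0$.

Entropy and duality methods produce global weak solutions of such systems \cite{CJ06,DLM,DLMT}. They do not tell whether a weak solution is determined by its initial datum, even when it is bounded. This is the question addressed here.

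\bigskip

We denote by $\R_+^2$ the closed quadrant and by $\Oo:=\,]0,+\infty[^2$ the open one. We set
\[
P(U):=\big(u_1\mu_1(U),\,u_2\mu_2(U)\big),\qquad A(U):=DP(U),\qquad R:=(R_1,R_2).
\]
Our assumptions, called the \textbf{H} assumptions below, are the following.

\begin{itemize}
\item[\textbf{H1}] The functions $\mu_i$ and $R_i$ belong to $\Cc^\infty(\R_+^2)$.
\item[\textbf{H2}] The rates $\mu_i$ are positive and nondecreasing in both variables. Moreover $\partial_2\mu_1>0$ and $\partial_1\mu_2>0$ on $\Oo$, and $\det A>0$ on $\R_+^2$.
\end{itemize}
Under \textbf{H2}, the eigenvalues of $A$ are real and positive. On $\Oo$ they are distinct, with eigenvectors $(1,m_-)$ and $(1,m_+)$, where $m_-<0<m_+$.
\begin{itemize}
\item[\textbf{H3}] For one of the two choices $m=m_-$ or $m=m_+$, with $\tau:=(1,m)$ and $\tau^\perp:=(-m,1)$, the function
\[
\kappa:=\tau^\perp\cdot D^2P(\tau,\tau)
\]
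either vanishes nowhere on $\Oo$, or vanishes identically on $\Oo$.
\end{itemize}

\begin{definition}
Let $\Cc^\infty_\nu(\overline\Omega)$ be the space of smooth functions with vanishing normal derivative on $\partial\Omega$. A \emph{weak solution} of \eqref{sys}--\eqref{bc} is a measurable map $U:\Omega_T\to\R_+^2$ such that $U$, $P(U)$, $R(U)$ are integrable and, for all $\zeta\in\mathscr D([0,T[;\Cc_\nu^\infty(\overline\Omega))$,
\[
\int_\Omega U^{in}\,\zeta(0,\cdot)+\int_{\Omega_T}\Big[U\,\partial_t\zeta+P(U)\,\Delta\zeta+R(U)\,\zeta\Big]=0 .
\]
\end{definition}

No derivative of $U$ appears in this definition. Our main result is the following.

\begin{Theo}\label{main}
Assume \textnormal{\textbf{H}}, and let $U^{in}:\Omega\to\R_+^2$ be bounded and measurable.
\begin{itemize}
\item[(i)] Every bounded weak solution is locally H\"older continuous on $]0,T[\times\overline\Omega$ and belongs to $\Cc^\infty(\Omega_T)$.
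\item[(ii)] If $U^{in}$ is continuous on $\overline\Omega$, there is at most one bounded weak solution. It is continuous on $[0,T[\times\overline\Omega$.
\item[(iii)] The SKT system \eqref{skt} satisfies \textnormal{\textbf{H}} for all values of its coefficients. If $U^{in}$ is continuous on $\overline\Omega$ and this system has a bounded weak solution, then it has no other weak solution, bounded or not. When exactly one of $a_{11},a_{22}$ vanishes, this last statement is restricted to solutions in $L^3(\Omega_T)$.
\end{itemize}
\end{Theo}

\bigskip

Let us comment on the assumptions. \textbf{H2} says that the system is competitive and parabolic. \textbf{H3} says that one of the two families of characteristic curves of $A$ has no inflection point, or consists of straight lines. Besides the SKT system, \textbf{H2} and \textbf{H3} hold for all smooth, positive, nondecreasing and \emph{concave} rates such that
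\begin{equation}\label{conc}
\partial_1\mu_1<\partial_1\mu_2\quad\text{and}\quad\partial_2\mu_2<\partial_2\mu_1\qquad\text{on }\Oo ,
\end{equation}
see Proposition \ref{examples}. Examples are $\mu_1=d_1+f_1(u_2)$, $\mu_2=d_2+f_2(u_1)$ with $f_i\ge0$ concave and $f_i'>0$. The power laws $f_i(x)=x^{\alpha_i}$, $0<\alpha_i<1$, of \cite{DLM} are not smooth at $0$. For them, the proofs of (i) and (ii) apply unchanged in the class of solutions which are also bounded away from zero.

Theorem \ref{main} is not an existence result, and we do not prove that solutions remain bounded. For the SKT system and $U^{in}\in W^{1,p}(\Omega)$, $p>N$, Amann's theory \cite{Amann} provides a classical solution on a maximal time interval. By (iii), all weak solutions in the class specified there coincide with it on that interval. We leave open the uniqueness for discontinuous data, and the necessity of \textbf{H3}.

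\bigskip

We now compare the theorem with earlier work.

Uniqueness for the non triangular SKT system has been obtained under three kinds of restrictions. The first concerns the coefficients, which have to satisfy algebraic relations \cite{CJ18} or make $A$ positive definite \cite{PT,Le}. The second concerns the size of the solution. The closest result to ours is due to Bansaye, Moussa and Mu\~noz-Hern\'andez \cite{BMM}. They prove by duality the uniqueness of merely bounded solutions, on the torus and without reaction or self diffusion, provided that one solution satisfies $\|u_1\|_\infty\|u_2\|_\infty<d_1d_2/(a_{12}a_{21})$. See \cite{DM} for small solutions of more general systems. The third restriction concerns regularity. The relative entropy method compares a weak solution having square integrable gradients, in a suitable sense, with a strong solution \cite{CJ19}. In its most recent form \cite{GHJ}, the weak solution is bounded and lies in $L^2(0,T;H^1)$, and the strong one lies in $L^2(0,T;W^{1,p})$ with $p>N$. Theorem \ref{main} needs none of these restrictions. Unlike \cite{BMM}, it requires continuous data.

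Concerning regularity, Braukhoff, Raithel and Zamponi \cite{BRZ} proved partial H\"older regularity for bounded solutions of the SKT system that have square integrable gradients. Statement (i) shows that their singular set is empty, and removes the assumption on the gradient. Nothing of this kind holds for general parabolic systems, for which convex integration can produce nowhere smooth weak solutions \cite{MRS}.

\bigskip

The proof does not use the entropy. The Laplace structure makes the products $U\cdot SP(U)$ weakly continuous for every symmetric matrix $S$, by compensated compactness \cite{Tartar}. This is useful when $SP$ is monotone, which is false in general. Our key observation is that every compact set of values has a point $\Ub$ at which a suitable $SP$ \emph{is} monotone, with respect to all the other points of the set. This gives an $\ep$-regularity criterion at $\Ub$. At the same point, one linear combination of the two equations becomes a scalar equation with a nonnegative unknown. Its zeros propagate, and this forces the criterion to be met.

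Several ingredients are classical. Convex characteristic curves appear in the work of Smoller and Johnson on conservation laws \cite{SJ} and in the theory of invariant regions \cite{CCS}. Excess decay for parabolic systems goes back to \cite{GS}. Combining it with a convex function of the solution to get full regularity is an idea from the theory of diagonal systems and harmonic maps \cite{HW,GG}. The duality method comes from \cite{PS}, and we use time integrated fluxes in the spirit of \cite{BDD}.

\medskip

Section \ref{s2} contains the geometry of the characteristic curves and some general lemmas. The point $\Ub$ is constructed in Section \ref{s3}, and the $\ep$-regularity criterion is proved in Section \ref{s4}. Section \ref{s5} is devoted to duality estimates. Theorem \ref{main} is proved in Section \ref{s6}.

\section{Preliminaries}\label{s2}

The letters $c,C$ denote positive constants which may change from line to line.

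\subsection{Characteristic curves}

Let $\tau=(1,m)$ be the field given by \textbf{H3}. Its integral curves in $\Oo$ are called \emph{characteristic curves}. We denote by $\lambda$ the eigenvalue associated with $\tau$, and by $\lambda^*$ the other one. Then $A^T\tau^\perp=\lambda^*\tau^\perp$.

\begin{lem}\label{geom}
The map $P$ is a diffeomorphism of $\Oo$ onto itself. There is $h\in\Cc^\infty(\Oo)$, with $\nabla h\ne0$, whose level sets are the characteristic curves. The function $\tilde h:=h\circ P^{-1}$ satisfies, at corresponding points,
\begin{equation}\label{hess}
\nabla\tilde h=\frac{\nabla h}{\lambda^*},\qquad
\lambda\lambda^*\,D^2\tilde h(\tau,\tau)=D^2h(\tau,\tau)=\frac{\kappa\,\partial_2h}{\lambda^*-\lambda}.
\end{equation}
If $\kappa\equiv0$, the characteristic curves and their images by $P$ are straight.
\end{lem}

\begin{proof}
The map $P:\Oo\to\Oo$ is a local diffeomorphism. It is proper, because $|P(U)|\ge c|U|$ and $P$ preserves both axes. Since $\Oo$ is simply connected, $P$ is a diffeomorphism.

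Let $\Gamma=\{u_1=u_2\}$ if $m<0$, and $\Gamma=\{u_1u_2=1\}$ if $m>0$. A characteristic curve is the graph of a strictly monotone function of $u_1$. When it is followed towards $\Gamma$, it stays in a compact subset of $\Oo$ until it meets $\Gamma$. It therefore meets $\Gamma$ exactly once, and transversally. We define $h(U)$ as the first coordinate of the meeting point for the curve through $U$. Then $h$ is smooth and $\nabla h=(\partial_2h)\,\tau^\perp\neq0$. The relation $\nabla h=A^T\nabla\tilde h$ gives the first identity.

Parametrize a characteristic curve by $u_1$, so that $U'=\tau$ and $P(U)'=\lambda\tau$. Differentiating again,
\[
D^2P(\tau,\tau)+A\,(0,m')=P(U)''=\lambda'\tau+\lambda\,(0,m').
\]
The scalar product with $\tau^\perp$ gives $m'=\kappa/(\lambda-\lambda^*)$, which proves the last assertion. Finally, $h(U)=\tilde h(P(U))$ is constant along the curve. Differentiating twice, we find $D^2h(\tau,\tau)=-m'\,\partial_2h$ and $\lambda^2D^2\tilde h(\tau,\tau)=-\lambda m'\,\partial_2h/\lambda^*$.
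\end{proof}

We shall also use the symmetric positive definite matrix
\begin{equation}\label{lyap}
\Sigma(U):=\int_0^\infty e^{-sA(U)^T}e^{-sA(U)}\,\dd s .
\end{equation}
It is continuous on $\R_+^2$, and $z\cdot\Sigma(U)A(U)z=|z|^2/2$ for all $z\in\R^2$.

\subsection{The two families of examples}

\begin{Propo}\label{examples}
Assumptions \textnormal{\textbf{H2}} and \textnormal{\textbf{H3}} hold for the SKT rates. They also hold for smooth, positive, nondecreasing, concave rates satisfying \eqref{conc}.
\end{Propo}

\begin{proof}
In both cases the rates are concave, so that $u_j\,\partial_j\mu_i<\mu_i$. Hence $A_{12}A_{21}<\mu_1\mu_2\le A_{11}A_{22}$, and \textbf{H2} holds. Since $P_i=u_i\mu_i$,
\[
\kappa=2m\,\tau\cdot\nabla(\mu_2-\mu_1)-m\,u_1D^2\mu_1(\tau,\tau)+u_2D^2\mu_2(\tau,\tau).
\]
Under \eqref{conc}, take $m=m_-$. The first term is then negative and the other two are nonpositive.

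For the SKT rates, $\kappa=2m\,[(a_{21}-a_{11})+(a_{22}-a_{12})m]$. If both differences vanish, $\kappa\equiv0$. Otherwise we choose the sign of $m$ so that the two terms in the bracket do not have opposite signs. Then $\kappa$ never vanishes.
\end{proof}

\subsection{Local form of the system}\label{local}

For $p=(t,x)\in\R^{1+N}$, we set $Q_r(p):=\,]t-r^2,t+r^2[\times B_r(x)$ and $Q_r:=Q_r(0)$. The average of $V$ over a set $Q$ is denoted by $(V)_Q$.

\begin{definition}
Let $\delta\ge0$. A bounded map $U:Q\to\R_+^2$ is a \emph{$\delta$-solution} in the open set $Q\subset\R^{1+N}$ if
\begin{equation}\label{dsol}
\int\Big[\omega\,U\,\partial_t\zeta+P(U)\,\dv(G\nabla\zeta)+F\,\zeta\Big]=0\qquad\text{for all }\zeta\in\mathscr D(Q).
\end{equation}
Here $|F|\le\delta$, the function $\omega=\omega(x)$ and the symmetric matrix $G=G(x)$ are $\delta$-Lipschitz, $\frac12\le\omega\le2$ and $\frac12I\le G\le2I$.
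\end{definition}

If $U$ is a $\delta$-solution near $(t_0,x_0)$ and $r\le1$, then $U(t_0+r^2t,x_0+rx)$ is an $r\delta$-solution.

\smallskip

Let $U$ be a bounded weak solution and $x_0\in\overline\Omega$. In suitable coordinates near $x_0$, $U$ is a $\delta$-solution for some $\delta$, with $\omega(x_0)=1$ and $G(x_0)=I$. This is clear if $x_0\in\Omega$. If $x_0\in\partial\Omega$, take coordinates $(x',x_N)$ in which $x_N$ is the distance to $\partial\Omega$, orthonormal at $x_0$. Then $\Delta=\omega^{-1}\dv(G\nabla\cdot)$, with $G_{jN}=0$ for $j<N$. Extend $\omega$, $G$, $U$, $U^{in}$ and $F=\omega R(U)$ evenly in $x_N$. The even part of a test function $\zeta$ satisfies the Neumann condition, and its odd part does not contribute to \eqref{dsol}. So \eqref{dsol} holds. If $\zeta$ does not vanish at $t=0$, it holds with the additional term $\int\omega\,U^{in}\zeta(0,\cdot)$.

\subsection{Three auxiliary results}

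The first one is a div-curl lemma.

\begin{lem}\label{divcurl}
Let $\omega>0$ be a constant and $G$ a constant symmetric positive definite matrix. Let $V_k\rightharpoonup V$ and $W_k\rightharpoonup W$ in $L^2(Q)^2$, with
\[
\omega\,\partial_tV_k-\dv(G\nabla W_k)=\partial_tF_k+\sum_{|\gamma|\le2}\partial_x^\gamma F_{k,\gamma},\qquad F_k,\,F_{k,\gamma}\to0\ \text{ in }L^2(Q)^2 .
\]
Then $\int\chi^2\,V_k\cdot SW_k\to\int\chi^2\,V\cdot SW$ for every $\chi\in\mathscr D(Q)$ and every symmetric matrix $S$.
\end{lem}

\begin{proof}
Set $v_k=\chi(V_k-V)$ and $w_k=\chi(W_k-W)$. We have to show that $\int v_k\cdot Sw_k\to0$. Let $(\xi_0,\xi)$ be the Fourier variables, and $\varrho:=|\xi_0|+|\xi|^2$. The cut-off creates additional terms in the equation. They are space derivatives of order at most one of functions which have a fixed compact support and tend weakly to $0$ in $L^2$. Such functions have Fourier transforms tending to $0$ in $L^2_{loc}$, and $(1+|\xi|)/(1+\varrho)\to0$ at infinity. Therefore
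\[
i\omega\xi_0\,\hat v_k+(\xi\cdot G\xi)\,\hat w_k=(1+\varrho)\,e_k,\qquad e_k\to0\ \text{ in }L^2 .
\]
Multiply by $S\overline{\hat v_k}$ and take the real part. Then multiply by $S\overline{\hat w_k}$ and take the imaginary part. Since $S$ is real and symmetric, we obtain
\[
\varrho\,\big|\mathrm{Re}\,(\hat v_k\cdot S\overline{\hat w_k})\big|\le C(1+\varrho)\,|e_k|\,(|\hat v_k|+|\hat w_k|).
\]
This controls the region $\varrho\ge1$. On the region $\varrho\le1$, $\hat v_k\to0$ in $L^2$. We conclude by Plancherel's formula.
\end{proof}

The second one is a qualitative form of the Harnack inequality for adjoint solutions (see \cite{Esc}).

\begin{lem}\label{zeros}
Let $f,g\in L^\infty(\R^{1+N})$ satisfy $\partial_tf=\Delta g$ and $0\le\Lambda^{-1}f\le g\le\Lambda f$, with $\Lambda\geq1$. If $f$ vanishes on a nonempty open set, then $f=0$ almost everywhere.
\end{lem}

\begin{proof}
Write $g=\mu f$ with $\Lambda^{-1}\le\mu\le\Lambda$. We may assume that $f=0$ on $Q_{2\rho}$. Fix $\xi\in\R^N$, and set $w=\rho^2-|x-t\xi|^2$ and $\zeta=e^{Mt}w_+^3$. On the set $\{w>0\}$,
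\[
\partial_t\zeta+\mu\Delta\zeta\ge e^{Mt}\,w\,\Big[Mw^2+24\Lambda^{-1}(\rho^2-w)-6(N\Lambda+\rho|\xi|)\,w\Big].
\]
This is nonnegative if $M$ is large enough. So $t\mapsto\int f\zeta\,\dd x$ is nondecreasing. It is also nonnegative and vanishes near $t=0$, hence it vanishes for $t<0$. Since $\xi$ is arbitrary, $f=0$ for $t<0$. For later times, use the test function $\zeta=\exp(-\sqrt{1+|x|^2})$. It satisfies $|\Delta\zeta|\le C\zeta$, and Gr\"onwall's lemma concludes.
\end{proof}

The third one relies on the Schauder theory for parabolic systems \cite{GS,Schlag}, which we use in the following form. Consider a solution in $L^\infty_tL^2_x\cap L^2_tH^1_x$ of $\partial_tV-\dv(M\nabla V)=F_0+\dv F_1$. If $M$ is H\"older continuous with $z\cdot Mz\ge c|z|^2$, $F_0$ is bounded and $F_1$ is H\"older continuous, then $V$ and $\nabla V$ are locally H\"older continuous.

\begin{lem}\label{smooth}
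A H\"older continuous, $\R_+^2$-valued distributional solution of $\partial_tU-\Delta P(U)=R(U)$ in an open set is of class $\Cc^\infty$. The same holds with $R$ replaced by $0$.
\end{lem}

\begin{proof}
Fix a point $p$, and set $U_0=U(p)$, $A_0=A(U_0)$ and $B(U)=P(U)-P(U_0)-A_0(U-U_0)$. Given $\eta>0$, let $\chi$ be a cut-off function near $p$, with support so small that $B$ is $\eta$-Lipschitz on the values taken by $U$ near that support. Then $X=\chi\,(U-U_0)$ satisfies
\[
(1+\partial_t-A_0\Delta)X=\Delta\big(\chi B(U)\big)+\dv F_1+F_0,
\]
with $F_0,F_1$ bounded and compactly supported. The eigenvalues of $A_0$ are positive, so the inverse of the matrix $1+i\xi_0+|\xi|^2A_0$ has norm at most $C_0/(1+|\xi|^2)$. Let $D_y$ be a difference quotient in space with small increment $y$. By Plancherel's formula,
\[
\|D_yX\|_{L^2}\le C_0\|D_y(\chi B(U))\|_{L^2}+C\le C_0\,\eta\,\|D_yX\|_{L^2}+C .
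\]
Taking $\eta=1/(2C_0)$ gives $\nabla U\in L^2$ near $p$.

Thus $U$ solves $\partial_tU-\dv(A(U)\nabla U)=R(U)$ in the usual weak sense, with H\"older coefficients. For the unknown $\Sigma(U_0)^{1/2}U$, the diffusion matrix is positive definite near $p$, by \eqref{lyap}. So $\nabla U$ is H\"older continuous. Differentiating the system repeatedly in space, and then using it to express time derivatives, we get $U\in\Cc^\infty$.
\end{proof}

\section{Exposed points}\label{s3}

Throughout this section, once a point $\Ub$ is fixed, we write
\[
Z:=U-\Ub,\qquad Y:=P(U)-P(\Ub).
\]

\subsection{Definition and existence}

\begin{definition}\label{exposed}
Let $\Kk\subset\R_+^2$ be compact. A point $\Ub\in\Kk$ is \emph{exposed} if there are an eigenvector $\ell$ of $A(\Ub)^T$, a unit vector $e$ and a constant $\Lambda\geq1$ with the following properties.
\begin{itemize}
\item[(a)] For all $U\in\Kk$, $\ 0\le\Lambda^{-1}\ell\cdot Z\le\ell\cdot Y\le\Lambda\,\ell\cdot Z$.
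\item[(b)] If $U\in\Kk$ and $\ell\cdot Z=0$, then $Z$ and $Y$ are multiples of $e$, and $0\le\Lambda^{-1}e\cdot Z\le e\cdot Y\le\Lambda\,e\cdot Z$.
\item[(c)] Let $V$ be a smooth $\Kk$-valued solution of $\partial_tV=\Delta P(V)$ near the origin of $\R^{1+N}$, with $V(0)=\Ub$. Then $V=\Ub$ on a nonempty open set.
\end{itemize}
\end{definition}

\begin{Propo}\label{exist}
Every nonempty compact set $\Kk\subset\R_+^2$ has an exposed point.
\end{Propo}

\begin{proof}
\textit{Case 1: $\Kk$ meets an axis}, say $L=\{u_1=0\}$. Take $\ell=(1,0)$ and $e=(0,1)$. Let $\Ub$ minimize $e\cdot U$ on $\Kk\cap L$. The vector $e$ is an eigenvector of $A$ along $L$, and $\ell\perp e$, so $\ell$ is an eigenvector of $A(\Ub)^T$. Moreover
\begin{equation}\label{flat}
\ell\cdot Z\ge0,\quad \ell\cdot Y=\nu_1(U)\,\ell\cdot Z\quad\text{on }\Kk;\qquad\qquad
e\cdot Z\ge0,\quad Y=\nu_2(U)\,Z\quad\text{on }\Kk\cap L .
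\end{equation}
Here $\nu_1=\mu_1$ and $\nu_2(U)=\int_0^1e\cdot A(\Ub+sZ)e\,\dd s$ are smooth, and positive on the sets considered. This gives (a) and (b).

Let $V$ be as in (c). The function $f=\ell\cdot(V-\Ub)\ge0$ solves $\partial_tf=\Delta(\nu_1(V)f)$ and vanishes at the origin. By the strong maximum principle, it vanishes on a cylinder $Q^-=\,]-r^2,0]\times B_r$. So $V$ takes values in $\Kk\cap L$ on $Q^-$. There, $f_2=e\cdot(V-\Ub)\ge0$ solves $\partial_tf_2=\Delta(\nu_2(V)f_2)$ and vanishes at the origin. Hence it vanishes on $Q^-$ as well, and (c) holds.

\medskip

\textit{Case 2: $\Kk\subset\Oo$ and $\kappa\equiv0$.} Let $L$ be the level set of $h$ at the level $\max_\Kk h$. By Lemma \ref{geom}, $L$ and $P(L)$ are the intersections of $\Oo$ with two parallel lines. Let $e$ be their unit direction, let $\Ub$ minimize $e\cdot U$ on $\Kk\cap L$, and set $\ell=-\nabla h(\Ub)$.

The function $h(\Ub)-h$ vanishes only on $L$, and its gradient at $\Ub$ is $\ell$. So it has the same sign as $\ell\cdot Z$ on $\Oo$. The same argument for $\tilde h$ shows that it has the same sign as $\ell\cdot Y$. On $L$, the gradient of $U\mapsto\ell\cdot Y$ is $\lambda^*\ell$. Hence $\ell\cdot Y=\nu_1(U)\,\ell\cdot Z$ with $\nu_1$ smooth and positive on $\Oo$. Thus \eqref{flat} holds, and we conclude as in Case 1.

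\medskip

\textit{Case 3: $\Kk\subset\Oo$ and $\kappa$ does not vanish.} Replacing $h$ by $-h$ if necessary, we get from \eqref{hess} that $D^2h(\tau,\tau)>0$ and $D^2\tilde h(\tau,\tau)>0$ everywhere. Consequently, for $z\in\R^2$,
\begin{equation}\label{qc}
D^2h(z,z)\ge c|z|^2-C(\nabla h\cdot z)^2\ \text{ on }\Kk,\qquad
D^2\tilde h(z,z)\ge c|z|^2-C(\nabla\tilde h\cdot z)^2\ \text{ on }P(\Kk).
\end{equation}
Let $\Ub$ maximize $h$ on $\Kk$, and set $\ell=-\nabla h(\Ub)$.

Take $U\in\Kk\setminus\{\Ub\}$, and consider $k(s)=h(\Ub+sZ)$ on $[0,1]$. We have $k(1)\le k(0)$, and $k''>0$ wherever $k'=0$. If $k'(0)\ge0$, then $k$ exceeds $k(0)$ just after $0$. So it has an interior maximum, which is impossible. Therefore $\ell\cdot Z=-k'(0)>0$. Taylor's formula and \eqref{qc} give
\[
0\ge h(U)-h(\Ub)\ge-\ell\cdot Z+c|Z|^2-C(\ell\cdot Z)^2-C|Z|^3 .
\]
It follows that $\ell\cdot Z\ge c|Z|^2$ near $\Ub$, and then on all of $\Kk$ by compactness.

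The function $\tilde h$ is also defined on the convex set $\Oo$, and its maximum on $P(\Kk)$ is attained at $P(\Ub)$. The same reasoning gives $\ell\cdot Y\ge c|Y|^2\ge c|Z|^2$ on $\Kk$. On the other hand, $A(\Ub)^T\ell=\lambda^*(\Ub)\,\ell$, so that
\[
|\ell\cdot Y-\lambda^*(\Ub)\,\ell\cdot Z|\le C|Z|^2 .
\]
These three inequalities imply (a). Property (b) holds with any $e$, since $\ell\cdot Z=0$ forces $Z=0$.

Let $V$ be as in (c), and set $W=P(V)$ and $f=\tilde h(W)$. Then $\partial_tW=A(V)\Delta W$, and $\nabla\tilde h(W)$ is an eigenvector of $A(V)^T$ for the eigenvalue $\lambda^*(V)$. By \eqref{qc},
\[
\partial_tf-\lambda^*(V)\Delta f=-\lambda^*(V)\sum_jD^2\tilde h(\partial_jW,\partial_jW)\le C|\nabla f|^2-c|\nabla W|^2 .
\]
The function $f$ attains its maximum at the origin. By the strong maximum principle, with $C\nabla f$ regarded as a drift, $f$ is constant on a cylinder $Q^-$. The inequality then gives $\nabla W=0$ on $Q^-$, so $\partial_tV=0$ there. Hence $V=\Ub$ on $Q^-$.
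\end{proof}

\subsection{Monotonicity at an exposed point}

\begin{lem}\label{mono}
Let $\Ub$ be an exposed point of $\Kk$. There exist a symmetric positive definite matrix $S$ and constants $c_0,\eta>0$ such that
\begin{equation}\label{monoeq}
(U-U')\cdot S\big(P(U)-P(U')\big)\ge c_0|U-U'|^2,\qquad z\cdot SA(U')z\ge c_0|z|^2,
\end{equation}
for all $z\in\R^2$ and all $U,U'\in\R_+^2$ with $\dist(U,\Kk)\le\eta$ and $|U'-\Ub|\le\eta$.
\end{lem}

\begin{proof}
Let $\Sigma=\Sigma(\Ub)$ be given by \eqref{lyap}. We have $Z\cdot\Sigma Y>0$ in a punctured neighbourhood of $\Ub$. So the set
\[
\Kk':=\{U\in\Kk\setminus\{\Ub\}\,:\ Z\cdot\Sigma Y\le0\}
\]
is compact. By (b), it does not meet $\{\ell\cdot Z=0\}$. By (a), the product $(\ell\cdot Z)(\ell\cdot Y)$ is nonnegative on $\Kk$ and bounded below by a positive constant on $\Kk'$. For $M$ large, the matrix $S=\Sigma+M\,\ell\otimes\ell$ therefore satisfies
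\begin{equation}\label{pos}
Z\cdot SY>0\quad\text{on }\Kk\setminus\{\Ub\}.
\end{equation}
Since $\ell$ is an eigenvector of $A(\Ub)^T$ for a positive eigenvalue, $z\cdot SA(\Ub)z\ge|z|^2/2$. Hence there is $\eta_0>0$ such that \eqref{monoeq} holds whenever $U$ and $U'$ are both within distance $\eta_0$ of $\Ub$. For $|U-\Ub|\ge\eta_0$ and $\eta$ small, it follows from \eqref{pos} by continuity and compactness.
\end{proof}

\section{Excess decay}\label{s4}

\begin{Propo}\label{epsreg}
Let $\Ub$ be an exposed point of $\Kk$, and let $\eta$ be given by Lemma \ref{mono}. There exist $\ep_1>0$, $\alpha\in\,]0,1[$ and $C$ with the following property. If $U$ is an $\ep_1$-solution in $Q_1$ such that
\[
\dist(U,\Kk)\le\eta\ \text{ a.e.},\qquad\big(|U-\Ub|^2\big)_{Q_1}\le\ep_1,
\]
then $U$ has a representative satisfying $\|U\|_{\Cc^\alpha(\overline{Q_{1/2}})}\le C$.
\end{Propo}

\begin{proof}
Define the excess by $E(p,r)^2:=\big(|U-(U)_{Q_r(p)}|^2\big)_{Q_r(p)}$, and set $E(r):=E(0,r)$.

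\medskip

\textit{Step 1: One step of decay.} We claim that there are $\theta\in\,]0,1/16]$ and $\ep_0>0$ such that every $\delta$-solution in $Q_1$ with $\dist(U,\Kk)\le\eta$ satisfies
\begin{equation}\label{decay}
|(U)_{Q_1}-\Ub|\le\tfrac\eta2,\quad E(1)+\sqrt\delta\le\ep_0\qquad\Longrightarrow\qquad E(\theta)\le\tfrac14\big(E(1)+\sqrt\delta\big).
\end{equation}
Fix $\theta$, to be chosen below, and suppose that no $\ep_0$ works. We get $\delta_k$-solutions $U_k$, with coefficients $\omega_k,G_k,F_k$, such that $0<\ep_k:=E_k(1)+\sqrt{\delta_k}\to0$ and $E_k(\theta)>\ep_k/4$. Set
\[
M_k=(U_k)_{Q_1},\qquad V_k=\frac{U_k-M_k}{\ep_k},\qquad W_k=\frac{P(U_k)-P(M_k)}{\ep_k}.
\]
Then $(|V_k|^2)_{Q_1}\le1$, $|W_k|\le C|V_k|$, and $|W_k-A(M_k)V_k|\le C\ep_k|V_k|^2$. Along a subsequence, $M_k\to M_*$, and $\omega_k,G_k$ converge uniformly to constants $\omega,G$. Also $V_k\rightharpoonup V$ and $W_k\rightharpoonup A_*V$ in $L^2(Q_1)$, where $A_*=A(M_*)$. Equation \eqref{dsol} reads
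\[
\omega\,\partial_tV_k-\dv(G\nabla W_k)=\partial_t\big[(\omega-\omega_k)V_k\big]+\sum_{i,j}\Big(\partial_{ij}\big[(G_k-G)_{ij}W_k\big]-\partial_j\big[(\partial_iG_{k,ij})W_k\big]\Big)+\frac{F_k}{\ep_k}.
\]
All the brackets tend to $0$ in $L^2$, and $|F_k|/\ep_k\le\sqrt{\delta_k}$. So Lemma \ref{divcurl} applies, and
\[
\omega\,\partial_tV=A_*\dv(G\nabla V).
\]
This system has constant coefficients and is parabolic, uniformly in $M_*$, by the second inequality in \eqref{monoeq}. The usual interior energy estimates show that $V$ is smooth and that $|\nabla V|+|\partial_tV|\le C$ on $Q_{1/2}$. The constant $C$ does not depend on the sequence or on $\theta$.

Let $U_k'=(U_k)_{Q_\theta}$. Then $U_k'\in\R_+^2$ and $U_k'\to M_*$, so $|U_k'-\Ub|\le\eta$ for large $k$. Moreover
\[
v_k:=\frac{U_k'-M_k}{\ep_k}\to v:=(V)_{Q_\theta},\qquad w_k:=\frac{P(U_k')-P(M_k)}{\ep_k}\to A_*v .
\]
Take $\chi\in\mathscr D(Q_{2\theta})$ with $0\le\chi\le1$ and $\chi=1$ on $Q_\theta$. By \eqref{monoeq} and Lemma \ref{divcurl},
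\[
c_0\int_{Q_\theta}|V_k-v_k|^2\le\int\chi^2\,(V_k-v_k)\cdot S(W_k-w_k)\longrightarrow\int\chi^2\,(V-v)\cdot SA_*(V-v)\le C\,\theta^{N+4}.
\]
Thus $\limsup E_k(\theta)/\ep_k\le C_1\theta$, with $C_1$ independent of $\theta$. Choosing $\theta<1/(4C_1)$ gives a contradiction.

\medskip

\textit{Step 2: Iteration.} Let $p\in Q_{1/2}$. Set $r_j=\theta^j/2$, $M_j=(U)_{Q_{r_j}(p)}$ and $e_j=E(p,r_j)+\sqrt{r_j\ep_1}$. We have $e_0+|M_0-\Ub|\le C\sqrt{\ep_1}$ and $|M_{j+1}-M_j|\le Ce_j$. As long as $e_j\le\ep_0$ and $|M_j-\Ub|\le\eta/2$, the rescaled version of \eqref{decay} gives
\[
e_{j+1}\le\tfrac14e_j+\sqrt\theta\,e_j\le\tfrac12e_j .
\]
If $\ep_1$ is small enough, both conditions hold for all $j$ by induction. Hence $E(p,r)\le Cr^{2\alpha}$ for all $p\in Q_{1/2}$ and $r\le1/2$, for some $\alpha\in\,]0,1/2[$. By Campanato's criterion for parabolic cylinders \cite{DaPrato}, this implies the H\"older bound.
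\end{proof}

\section{Duality estimates}\label{s5}

\subsection{Notations}

In this section $\Delta$ is the Neumann Laplacian on $\Omega$. We write $f_\ep:=e^{\ep\Delta}f$, and $K_\beta:=(\beta-\Delta)^{-1}$ for $\beta\ge1$. These operators preserve nonnegativity and commute with each other. We use the classical bounds
\[
\|f_\ep\|_\infty\le C\ep^{-N/2}\|f\|_1\quad(\ep\le1),\qquad\|K_\beta f\|_\infty\le\beta^{-1}\|f\|_\infty,\qquad\|K_\beta f\|_{H^2}\le C\|f\|_2 ,
\]
where $C$ does not depend on $\beta$. We also use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|\nabla\psi\|_4^2\le C\|\psi\|_\infty\|\psi\|_{H^2}.
\end{equation}
If $U$ is a weak solution, then $U_\ep$ is smooth in $x$ and absolutely continuous in $t$. It satisfies
\begin{equation}\label{reg}
\partial_tU_\ep=\Delta P(U)_\ep+R(U)_\ep,\qquad U_\ep(0)=U^{in}_\ep .
\end{equation}

\subsection{An estimate for the difference of two solutions}

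Let $U,U'$ be two weak solutions with the same initial datum. From now on,
\[
Z:=U-U',\qquad Y:=P(U)-P(U'),\qquad F:=R(U)-R(U').
\]

\begin{lem}\label{energy}
Let $\Theta(x)$ be a field of symmetric positive definite matrices with entries in $\Cc^\infty_\nu(\overline\Omega)$. Assume that $Z\in L^2(\Omega_T)$, $Y\in L^{3/2}(\Omega_T)$ and $K_1|Z|\in L^\infty(\Omega_T)$. Assume also that $Z\cdot\Theta^2Y$ is integrable and that
\begin{equation}\label{lsc}
\liminf_{\ep\to0}\int_{\Omega_t}Z_\ep\cdot\Theta^2Y_\ep\ge\int_{\Omega_t}Z\cdot\Theta^2Y\qquad\text{for all }t\le T .
\end{equation}
Then, for almost every $t$, the function $\psi:=K_\beta(\Theta Z)$ satisfies
\begin{equation}\label{en}
\frac12\|\psi(t)\|_{H^1}^2+\int_{\Omega_t}Z\cdot\Theta^2Y\le C\int_{\Omega_t}\Big[\beta\,|Y||\psi|+|Y||\nabla\psi|+|F||\psi|\Big],
\end{equation}
where $C$ depends only on $\Theta$.
\end{lem}

\begin{proof}
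Set $\psi^\ep=K_\beta(\Theta Z_\ep)$. It vanishes at $t=0$, and $\Theta\psi^\ep$ satisfies the Neumann condition. By \eqref{reg},
\begin{align*}
\frac12\frac{\dd}{\dd t}\int_\Omega\big(\beta|\psi^\ep|^2+|\nabla\psi^\ep|^2\big)
&=\int_\Omega Y_\ep\cdot\Delta(\Theta\psi^\ep)+F_\ep\cdot\Theta\psi^\ep\\
&=\int_\Omega Y_\ep\cdot\Big[-\Theta^2Z_\ep+(\beta\Theta+\Delta\Theta)\psi^\ep+2\sum_j\partial_j\Theta\,\partial_j\psi^\ep\Big]+F_\ep\cdot\Theta\psi^\ep .
\end{align*}
As $\ep\to0$, $\psi^\ep\to\psi$ in $L^2(0,T;H^2)$, and $\psi^\ep$ stays bounded in $L^\infty(\Omega_T)$. By \eqref{GN}, $\nabla\psi^\ep\to\nabla\psi$ in $L^4(\Omega_T)$. Also $Y_\ep\to Y$ in $L^{3/2}$ and $F_\ep\to F$ in $L^1$. We integrate in time and pass to the limit along a subsequence, using \eqref{lsc}.
\end{proof}

\subsection{Application to the SKT system}

For the SKT system, we replace $(u_1,u_2)$ by $(a_{21}u_1,a_{12}u_2)$. The rates become
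\[
\mu_1=d_1+a\,u_1+u_2,\qquad\mu_2=d_2+u_1+b\,u_2,\qquad a=a_{11}/a_{21},\quad b=a_{22}/a_{12},
\]
and the reaction terms keep their form. The next lemma shows that weak solutions automatically satisfy the duality estimate of \cite{DLM}.

\begin{lem}\label{potential}
Let $U$ be a weak solution of the SKT system with bounded initial datum. There is a bounded function $\pi$ on $[0,T]$, with $\pi(t)\to0$ as $t\to0$, such that for almost every $t$, all $\beta\ge1$ and $i=1,2$,
\begin{equation}\label{pot}
\|K_\beta u_i(t)\|_\infty\le\beta^{-1}\|u_i^{in}\|_\infty+\pi(t).
\end{equation}
Moreover $u_iP_i(U)\in L^1(\Omega_T)$. In particular $U\in L^2(\Omega_T)$ and $P(U)\in L^{3/2}(\Omega_T)$. If $a,b>0$, then $U\in L^3(\Omega_T)$.
\end{lem}

\begin{proof}
Set $\Phi(t)=\int_0^tP_i(U)\,\dd s\ge0$, $M=\|u_i^{in}\|_\infty$ and $\gamma=r_i/d_i$. Since $R_i\le\gamma P_i$, we obtain from \eqref{reg}
\begin{equation}\label{sub}
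0\le(u_i)_\ep(t)\le M+\Delta\Phi_\ep(t)+\gamma\,\Phi_\ep(t).
\end{equation}
As $\Delta\Phi_\ep=\partial_\ep\Phi_\ep$, this is a differential inequality in $\ep$. Integrating it gives, for all $\ep\in\,]0,1]$,
\[
\Phi(t)\le e^\gamma\big(\Phi_\ep(t)+M\ep\big)\le C\big(\ep^{-N/2}\|\Phi(t)\|_1+\ep\big).
\]
So $\|\Phi(t)\|_\infty$ is bounded, and it tends to $0$ as $t\to0$. We now apply $K_\beta$ to \eqref{sub}, using $K_\beta\Delta\Phi_\ep\le\beta K_\beta\Phi_\ep$. Letting $\ep\to0$, we get \eqref{pot} with the function $(1+\gamma)\|\Phi(t)\|_\infty$ in place of $\pi(t)$. We take for $\pi$ the sum of these functions over $i=1,2$.

Next, $w=K_1(u_i)_\ep$ is bounded uniformly in $\ep$, and
\[
\frac12\frac{\dd}{\dd t}\int_\Omega w\,(u_i)_\ep+\int_\Omega(u_i)_\ep(P_i)_\ep=\int_\Omega w\,(P_i+R_i)_\ep\le C\int_\Omega\big(P_i+|R_i|\big).
\]
Fatou's lemma gives $u_iP_i\in L^1(\Omega_T)$. Hence $u_1^2$, $u_2^2$, $a\,u_1^3$, $b\,u_2^3$ and $u_1u_2(u_1+u_2)$ are integrable. The last assertions follow, since $2(u_1u_2)^{3/2}\le u_1u_2(u_1+u_2)$.
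\end{proof}

For the SKT system there is also an explicit version of Lemma \ref{mono}. It holds at every reference point, and no bound on the other point is needed. For $\sigma\ge0$, define
\[
S_\sigma:=I+\frac{\sigma}{d_1+d_2}\,J,\qquad J:=\begin{pmatrix}1+2a&-1\\-1&1+2b\end{pmatrix}\ge0 .
\]

\begin{lem}\label{algebra}
Let $U,U'\in\R_+^2$ and $\sigma\ge0$ satisfy $|u_1'+u_2'-\sigma|\le\sqrt{d_1d_2}$. Then
\[
Z\cdot S_\sigma Y\ge\tfrac12\big(\mu_1(U)\,Z_1^2+\mu_2(U)\,Z_2^2\big).
\]
\end{lem}

\begin{proof}
We have
\begin{equation}\label{Y}
Y_1=\mu_1(U)Z_1+u_1'\,(aZ_1+Z_2),\qquad Y_2=\mu_2(U)Z_2+u_2'\,(Z_1+bZ_2).
\end{equation}
Hence
\[
Z\cdot Y\ge\mu_1(U)Z_1^2+\mu_2(U)Z_2^2+(u_1'+u_2')Z_1Z_2 .
\]
Since $P$ is quadratic, $Y=A(\frac{U+U'}2)Z$. Expanding the product, we find
\begin{align*}
Z\cdot JY={}&(1+2a)d_1Z_1^2+(1+2b)d_2Z_2^2-(d_1+d_2)Z_1Z_2\\
&+(u_1+u_1')\big[a(1+2a)Z_1^2+bZ_2^2\big]+(u_2+u_2')\big[aZ_1^2+b(1+2b)Z_2^2\big].
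\end{align*}
So $Z\cdot JY\ge-(d_1+d_2)Z_1Z_2$, and
\[
Z\cdot S_\sigma Y\ge\mu_1(U)Z_1^2+\mu_2(U)Z_2^2+(u_1'+u_2'-\sigma)Z_1Z_2 .
\]
The last term is at most $\frac12(d_1Z_1^2+d_2Z_2^2)$ in absolute value.
\end{proof}

\section{Proof of the main Theorem}\label{s6}

\subsection{Regularity}

Let $U$ be a bounded weak solution, and let $p_0=(t_0,x_0)\in[0,T[\times\overline\Omega$. We work in the coordinates of Subsection \ref{local}. The case $t_0=0$ is considered only when $U^{in}$ is continuous. In that case we extend $U$ to negative times by the constant $U^0:=U^{in}(x_0)$.

Let $\Kk$ be the intersection, over $r>0$, of the essential ranges of $U$ on $Q_r(p_0)$. It is a nonempty compact set, and
\begin{equation}\label{cluster}
\operatorname*{ess\,sup}_{Q_r(p_0)}\ \dist(U,\Kk)\to0\quad\text{as }r\to0 .
\end{equation}
By Proposition \ref{exist}, $\Kk$ has an exposed point $\Ub$. Let $\ell,e,\Lambda$ be as in Definition \ref{exposed}, and let $\ep_1$ be as in Proposition \ref{epsreg}.

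\medskip

\textit{Step 1: Rescaled sequences.} Given $p_k=(t_k,x_k)\to p_0$ and $\rho_k\to0$, set
\[
U_k(t,x):=U(t_k+\rho_k^2t,\,x_k+\rho_kx).
\]
Along a subsequence, $U_k$ and $P(U_k)$ converge weakly in $L^2_{loc}(\R^{1+N})$ to bounded maps $V$ and $W$. Passing to the limit in \eqref{dsol} gives $\partial_tV=\Delta W$ on $\R^{1+N}$. When $t_0=0$, the extension creates an error term $\int\omega\,[U^{in}(x_k+\rho_kx)-U^0]\,\zeta(-t_k/\rho_k^2,x)\,\dd x$, which tends to $0$ by continuity of $U^{in}$.

We claim that
\begin{equation}\label{claim}
V=\Ub\ \text{ on a nonempty open set}\qquad\Longrightarrow\qquad U_k\to\Ub\ \text{ in }L^2_{loc}(\R^{1+N}).
\end{equation}
By \eqref{cluster}, the linear inequalities (a) pass to the weak limit. So Lemma \ref{zeros} applies to $f=\ell\cdot(V-\Ub)$ and $g=\ell\cdot(W-P(\Ub))$, and gives $f=0$. Since $\ell\cdot(U_k-\Ub)\ge-o(1)$ locally uniformly, this sequence tends to $0$ strongly in $L^1_{loc}$.

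Using \eqref{cluster} again, the distance from $U_k$ to $\Kk\cap\{\ell\cdot(U-\Ub)=0\}$ tends to $0$ locally in measure. The inequalities (b) therefore pass to the limit as well. Lemma \ref{zeros} now gives $e\cdot(V-\Ub)=0$, and as before $e\cdot(U_k-\Ub)\to0$ in $L^1_{loc}$. By the first part of (b), $U_k\to\Ub$ locally in measure. Since $U_k$ is bounded, \eqref{claim} follows.

\medskip

\textit{Step 2: Choice of the scale.} Suppose that $t_0>0$, or that $t_0=0$ and $\Ub\ne U^0$. By definition of $\Kk$, there are Lebesgue points $p_k\to p_0$ of $U$ (for parabolic cylinders), with $t_k>0$ and $U(p_k)\to\Ub$. If $t_0>0$, choose $\rho_k^*\to0$ such that $p_0\in Q_{\rho_k^*/2}(p_k)$. If $t_0=0$, set $\rho_k^*=\sqrt{t_k}$. The function
\[
\varphi_k(\rho):=\big(|U-\Ub|^2\big)_{Q_\rho(p_k)}
\]
is continuous, and $\varphi_k(0^+)<\ep_1$ for large $k$. Let $\rho_k$ be the largest $\rho\le\rho_k^*$ such that $\varphi_k(\rho)\le\ep_1$. Then either $\rho_k=\rho_k^*$, or $\varphi_k(\rho_k)=\ep_1$.

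For large $k$, the rescaled map $U_k$ satisfies the assumptions of Proposition \ref{epsreg}. So, along a subsequence, $U_k\to V$ uniformly on $Q_{1/2}$. On this cylinder $V$ is a H\"older continuous, $\Kk$-valued solution of $\partial_tV=\Delta P(V)$, and $V(0)=\lim U(p_k)=\Ub$. It is smooth by Lemma \ref{smooth}. By (c), it equals $\Ub$ on a nonempty open set.

By \eqref{claim}, $U_k\to\Ub$ in $L^2_{loc}(\R^{1+N})$. In particular $\varphi_k(\rho_k)\to0$, which forces $\rho_k=\rho_k^*$ for large $k$ in the subsequence.

\medskip

\textit{Step 3: Positive times.} If $t_0>0$, Step 2 shows that $U$ is H\"older continuous on $Q_{\rho_k^*/2}(p_k)$ for some $k$. This is a neighbourhood of $p_0$. Together with Lemma \ref{smooth}, this proves (i).

\medskip

\textit{Step 4: Initial time.} Let $t_0=0$. If $\Ub\ne U^0$, Step 2 gives $\rho_k=\sqrt{t_k}$ and $U_k\to\Ub$ in $L^2_{loc}$. This is impossible, because $U_k=U^0$ for $t<-1$. Hence $\Ub=U^0$.

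Now take any sequence $p_k\to p_0$ with $t_k>0$, and set $\rho_k=\sqrt{t_k}$. Every weak limit $V$ equals $\Ub$ for $t<-1$. By \eqref{claim}, $U_k\to\Ub$ in $L^2_{loc}$. By Proposition \ref{epsreg}, the convergence is uniform on $Q_{1/2}$, so $U(p_k)\to U^0$. Thus $U$ is continuous on $[0,T[\times\overline\Omega$, with $U(0,\cdot)=U^{in}$.

\subsection{Uniqueness}

Let $U^{in}$ be continuous, and let $U'$ be a bounded weak solution. We have just shown that $U'$ is continuous on $[0,T[\times\overline\Omega$. Let $U$ be another weak solution, and let $t_*$ be the supremum of the times $t$ such that $U=U'$ a.e.\ on $\Omega_t$. If $t_*<T$, both maps are weak solutions after time $t_*$ with the same continuous datum $U'(t_*)$. After a translation in time, it is therefore enough to prove that $U=U'$ on some interval $]0,t_1[$.

\begin{proof}[Proof of (ii)]
Here $U$ is bounded, hence continuous. We have $Y=\big(\int_0^1A(U'+sZ)\,\dd s\big)Z$. For small times, this matrix is uniformly close to $A(U^{in}(x))$. Let $\Theta=e^{\ep\Delta}\big[\Sigma(U^{in})^{1/2}\big]$. If $\ep$ and $t_1$ are small enough, \eqref{lyap} gives $Z\cdot\Theta^2Y\ge|Z|^2/4$ on $\Omega_{t_1}$.

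All the functions are bounded, so Lemma \ref{energy} applies, and $|Y|+|F|\le C|Z|$. With $\beta=1$, \eqref{en} and Young's inequality give
\[
\|\psi(t)\|_{H^1}^2\le C\int_0^t\|\psi\|_{H^1}^2\,\dd s .
\]
By Gr\"onwall's lemma $\psi=0$, and hence $Z=0$ on $\Omega_{t_1}$.
\end{proof}

\begin{proof}[Proof of (iii)]
The first assertion is Proposition \ref{examples}. Let $\sigma=e^{\ep\Delta}(u_1^{in}+u_2^{in})$. If $\ep$ and $t_1$ are small enough, then $|u_1'+u_2'-\sigma|\le\sqrt{d_1d_2}$ on $\Omega_{t_1}$. Set $\Theta=S_\sigma^{1/2}$. Its entries are smooth functions of $\sigma$, so they belong to $\Cc_\nu^\infty(\overline\Omega)$.

We first check the assumptions of Lemma \ref{energy}. The bounds on $Z$, $Y$ and $K_1|Z|$ come from Lemma \ref{potential}. If $(a,b)\ne(0,0)$, then $Z\in L^3$, either by that lemma or by assumption. In this case \eqref{lsc} holds with equality. If $a=b=0$, then
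\[
Z\cdot JY=(Z_1-Z_2)(d_1Z_1-d_2Z_2),
\]
and the regularization of this term converges in $L^1$. In $Z_\ep\cdot Y_\ep$, the terms involving $U'$ converge because $U'$ is bounded. The other terms are $(u_i)_\ep\,P_i(U)_\ep\ge0$, and $u_iP_i(U)$ is integrable. So \eqref{lsc} follows from Fatou's lemma.

Let
\[
\mathcal D(t):=\int_\Omega\big(\mu_1(U)Z_1^2+\mu_2(U)Z_2^2\big)\ge c\|Z(t)\|_2^2 .
\]
By Lemma \ref{algebra}, $\int_\Omega Z\cdot\Theta^2Y\ge\mathcal D/2$. In what follows, $C$ does not depend on $\beta$. Since $U'$ is bounded, $\mu_i(U)\le C(1+|Z|)$ and $|F|\le C(|Z|+|Z|^2)$. By \eqref{Y} and the Cauchy--Schwarz inequality, for any function $w$,
\[
\int_\Omega|Y||w|\le C\,\mathcal D^{1/2}\Big(\|w\|_2+\mathcal D^{1/4}\|w\|_4\Big).
\]
We apply this to $w=\psi$ and $w=\nabla\psi$. We have $\|\psi\|_4^2\le\|\psi\|_\infty\|\psi\|_2$, and \eqref{GN} gives $\|\nabla\psi\|_4^2\le C\|\psi\|_\infty\mathcal D^{1/2}$. Therefore
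\begin{align*}
\beta\int_\Omega|Y||\psi|&\le C\beta\Big(\mathcal D^{1/2}\|\psi\|_2+\|\psi\|_\infty^{1/2}\,\mathcal D^{3/4}\|\psi\|_2^{1/2}\Big),\\
\int_\Omega|Y||\nabla\psi|&\le C\Big(\mathcal D^{1/2}\|\nabla\psi\|_2+\|\psi\|_\infty^{1/2}\,\mathcal D\Big),\\
\int_\Omega|F||\psi|&\le C\Big(\mathcal D^{1/2}\|\psi\|_2+\|\psi\|_\infty\,\mathcal D\Big).
\end{align*}
Now $|\psi|\le CK_\beta(u_1+u_2+u_1'+u_2')$, so \eqref{pot} gives $\|\psi(t)\|_\infty\le C(\beta^{-1}+\pi(t))$. We first fix $\beta$ large, and then reduce $t_1$. In this way the two terms proportional to $\mathcal D$ contribute at most $\frac14\int_0^t\mathcal D$ to the right-hand side of \eqref{en}. By Young's inequality, the other terms contribute at most $\frac14\int_0^t\mathcal D+C_\beta\int_0^t\|\psi\|_{H^1}^2$. Hence
\[
\|\psi(t)\|_{H^1}^2\le2C_\beta\int_0^t\|\psi\|_{H^1}^2\,\dd s\qquad\text{for a.e. }t\in\,]0,t_1[ .
\]
Gr\"onwall's lemma gives $Z=0$ on $\Omega_{t_1}$. This completes the proof of Theorem \ref{main}.
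\end{proof}

\end{document}
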